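\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sP}{\#\mathsf{P}}
\DeclareMathOperator{\per}{per}

\title{On the intractability of minimax optimal prediction\\ with expert advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal strategies for adversarial prediction with expert advice are known when the
number of experts is small. We show that for a general number of experts they cannot be
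computed efficiently, under standard complexity assumptions. We solve the finite horizon
game exactly on a family of states with one distant leader, and find that second
differences of the value are permanents. Hence computing the minimax regret from a given
state is $\sP$-hard, and so is finding an optimal move of nature to constant accuracy.
Unless the polynomial hierarchy collapses, no randomized polynomial time player is
minimax optimal, up to exponentially small error, from every state. The value remains hard
under geometric stopping when the stopping probability is part of the input.
\end{abstract}

\section{Introduction}

In this paper we study the computational complexity of optimal play in the game of
prediction with expert advice. In each round a player follows one of $N$ experts, while
nature simultaneously decides which experts gain one unit. The player receives the gain of
the expert he followed. He tries to minimize his expected regret, which is the amount by
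which he trails the best expert when the game ends, and nature tries to maximize it.
Multiplicative weights attains the minimax regret to leading order when both $N$ and the
horizon are large \cite{CBL}, but it is not an optimal strategy.

The search for optimal strategies has advanced one expert at a time. Cover \cite{Cover}
solved the game with two experts. Gravin, Peres and Sivan \cite{GPS} solved the game with
three experts and geometric stopping, and asked for the optimal algorithm and adversary for
general $N$. They conjectured that a rank based rule for nature, the comb strategy, is
always asymptotically optimal. Using the limiting PDE of Drenska and Kohn \cite{DK},
Bayraktar, Ekren and Zhang \cite{BEZ} proved this for four experts; see \cite{BEZ2} for the
finite horizon. The PDE for five experts was solved by Calder and Drenska \cite{CD1,CD2}
and by Bayraktar, Ekren and Kolliopoulos \cite{BEK}, and there the comb strategy is not
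optimal. Most recently, Calder and Drenska \cite{CD3} showed that no fixed rank based rule
is optimal for $N\geq 6$.

The last result excludes one form of answer. It leaves open that some other efficient
procedure plays optimally for every $N$. This does happen in a closely related game: if the
game ends when every expert has exceeded a loss budget, a simple random playout is exactly
minimax for every $N$ \cite{AWY}. For the game with a time horizon, the dynamic programming
recursion is commonly regarded as infeasible and is replaced by relaxations \cite{RSS}. We
are not aware of an earlier proof that this is necessary.

We give such a proof. In Theorem~\ref{thm:value} we show that the value of the game, as a
function of the state, is $\sP$-hard to compute. In Theorem~\ref{thm:strategies} we show
that optimal play is hard for both sides. The statement for the player also covers
algorithms that only sample an action and never compute its probability, such as random
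playouts. Both results follow from Theorem~\ref{thm:formula}, an exact solution of the
discrete game for arbitrary $N$.

The game has no combinatorial input. It is symmetric in the experts, and a state is just a
list of $N$ numbers, so the counting problem has to be produced by optimal play itself. We
place one expert so far ahead that a follower can overtake it only by gaining on it in
every round. When the followers are nearly tied, it is optimal for nature to eliminate them
one at a time, uniformly at random. We then add one follower who is better placed than the
rest. At a prescribed moment nature must decide whether to continue the eliminations or to
set this follower against all the others, and the decision depends on the sum of the
positions of the survivors. The value therefore contains the expected positive part of a
random subset sum.

We owe the idea of looking at a distant leader to \cite{CD3}, where the asymptotics of the
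limiting PDE in this regime are computed for all $N$. The Wallis products in our formula
also appear there. The decision that causes the hardness is an effect of the discrete game
and is absent from those asymptotics. The hardness of tail probabilities and expected
positive parts of random sums is familiar from stochastic optimization \cite{KRT,DS}. Our
passage from computing to sampling follows an argument of Aaronson and Arkhipov \cite{AA}.

Our results concern the discrete game and high precision. The hard states have non-integer
coordinates and a lead comparable to the horizon. We do not prove hardness for the value at
the origin, for a fixed stopping probability, or for the limiting PDE.

The paper proceeds as follows. Section~\ref{s.problem} defines the game and
Section~\ref{s.results} states the results. In Section~\ref{s.leader} we reduce the game
with a distant leader to a recursion on sets and give a verification lemma for it. We solve
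the recursion in Section~\ref{s.solve} and prove the hardness theorems in
Section~\ref{s.proofs}.

\section{Statement of the problem}\label{s.problem}

We label the experts $0,1,\dots,N-1$. For a set $J$ of experts, $e_J\in\R^N$ is its
indicator vector, and $p(J)=\sum_{i\in J}p_i$ for any vector $p$. We write
$\one=(1,\dots,1)$, $[n]=\{1,\dots,n\}$ and $\Phi(x)=\max_i x_i$.

In round $t$, knowing the past, the player draws an expert from a distribution $\alpha_t$
and nature independently draws a set $J_t$ from a distribution $\beta_t$. The experts in
$J_t$ gain $1$, and so does the player if his expert is among them. Let $G^i_t$ and $G_t$
be the cumulative gains of expert $i$ and of the player. Starting from the state
$x\in\R^N$, the minimax regret with horizon $T$ is
\[
V_T(x)=\inf_{(\alpha_t)}\sup_{(\beta_t)}\E\Big[\max_i\big(x_i+G^i_T-G_T\big)\Big].
\]
The function $V_T$ is nondecreasing in each coordinate and satisfies
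$V_T(x+s\one)=V_T(x)+s$. By dynamic programming and the minimax theorem, $V_0=\Phi$ and
\begin{equation}\label{eq:dpp}
\begin{split}
V_t(x)&=\min_\alpha\max_J\big\{V_{t-1}(x+e_J)-\alpha(J)\big\}\\
&=\max_\beta\Big\{\sum_J\beta_JV_{t-1}(x+e_J)-\max_i\sum_{J\ni i}\beta_J\Big\}.
\end{split}
\end{equation}
An \emph{optimal move of nature} is a maximizer $\beta$ in the second line.

Under geometric stopping the game ends before each round with probability $\delta$. Its
value $V^\delta$ has the same monotonicity and translation properties, $V^\delta-\Phi$ is
bounded, and
\[
V^\delta(x)=\delta\Phi(x)+(1-\delta)\min_\alpha\max_J\big\{V^\delta(x+e_J)-\alpha(J)\big\};
\]
see \cite[Proposition 2.1]{BEZ}.

A move is \emph{balanced} if it selects all experts with the same probability. By
monotonicity, nature loses nothing by raising every selection probability to the largest
one, so balanced moves suffice \cite{GPS}. Against a balanced move the player has the same
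expected gain as expert $0$. With $Y^i_t=x_i+G^i_t$, iterating the recursions gives
\begin{equation}\label{eq:balanced}
\begin{split}
V_T(x)&=x_0+\sup\E\big[\Phi(Y_T)-Y^0_T\big],\\
V^\delta(x)&=x_0+\sup\sum_{t\geq0}\delta(1-\delta)^t\,\E\big[\Phi(Y_t)-Y^0_t\big],
\end{split}
\end{equation}
where the suprema are over strategies of nature that use balanced moves.

\begin{remark}\label{rem:states}
Non-integer states arise in two ways.

i) By \eqref{eq:balanced}, $V_t$ is convex, so \eqref{eq:dpp} is unchanged if nature may
choose any gains in $[0,1]$. In that standard version of the game every state is reached
from the origin, up to a multiple of $\one$, and $V_t(x)$ is the value of the remaining
game.

ii) Call $r\in\R^N$ \emph{achievable} if some player has expected regret at most $r_i$ to
each expert $i$, on every gain sequence of length $T$. By \eqref{eq:dpp} this holds exactly
when $V_T(-r)\leq0$. The boundary of this set is the Pareto regret frontier studied by
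Koolen \cite{Koolen}.
\end{remark}

In computational statements, $x$, $r$ and $\delta$ are rational and written in binary. The
integers $N$ and $T$ and the precision parameter $b$ are written in unary, which only makes
hardness stronger. Hardness is under polynomial time Turing reductions.

\section{Main Results}\label{s.results}

\subsection{Explicit solution with a distant leader}

Define
\begin{equation}\label{eq:wallis}
h_0=0,\qquad h_1=1,\qquad h_m=\frac{2m}{2m-1}\,h_{m-1}\quad(m\geq2).
\end{equation}
Then $1\leq h_m\leq m$ for $m\geq1$. For $a\in\R^n$ and a nonempty set $I\subseteq[n]$, let
$\bar a_I$ be the average of $(a_i)_{i\in I}$.

\begin{thm}\label{thm:formula}
Let $2\leq k\leq n$, $N=n+2$ and $T\geq n$. Let $a\in\R^n$ satisfy
$|a_i-1|\leq 1/(25n^5)$ for all $i$, and consider the state
\begin{equation}\label{eq:state}
x_0=0,\qquad x_i=-T+\frac{a_i}{5n}\quad(i\in[n]),\qquad x_{n+1}=-T+\frac{h_k}{5n}.
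\end{equation}
Then
\begin{equation}\label{eq:formula}
V_T(x)=\frac{h_n}{5n\,2^T}\left(\bar a_{[n]}
+\frac{(2k+1)(2-\bar a_{[n]})+2\,\E(\bar a_I-1)^+}{3(2n+1)}\right),
\end{equation}
where $I$ is a uniformly random $k$-element subset of $[n]$.
\end{thm}

The proof is given in Section~\ref{s.solve}.

\begin{remark}
Take $k=\lfloor n/2\rfloor$ and $a_i=1+\zeta(2^i-s/k)$, with $\zeta>0$ small and
$0\leq s\leq 2^{n+1}$. As $s$ varies, $x$ moves along a segment on which the ranking of the
experts is fixed. By \eqref{eq:formula}, $V_T$ has $\binom nk$ breakpoints on this segment.
Thus, without any complexity assumption, the value has exponentially many linear pieces
inside one ordered sector.
\end{remark}

\subsection{Hardness of the value and of optimal strategies}

\begin{thm}\label{thm:value}
Each of the following problems is $\sP$-hard.
\begin{enumerate}
\item[(i)] Given $T$, $x$ and $b$, compute $V_T(x)$ within $2^{-b}$.
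\item[(ii)] Given $\delta$, $x$ and $b$, compute $V^\delta(x)$ within $2^{-b}$.
\item[(iii)] Given $T$ and $r$, decide whether $r$ is achievable.
\end{enumerate}
\end{thm}

This does not yet rule out an efficient optimal player, since a distribution can be easy to
sample even when its probabilities are hard to compute. The next theorem addresses that
point.

\begin{thm}\label{thm:strategies}
\begin{enumerate}
\item[(i)] Suppose that a randomized algorithm, given $T$, $x$ and $b$, plays the game from
$x$ in worst case polynomial time and has expected regret at most $V_T(x)+2^{-b}$ against
every strategy of nature. Then $\mathsf P^{\sP}\subseteq\mathsf{BPP}^{\mathsf{NP}}$, and
the polynomial hierarchy collapses to its third level.
\item[(ii)] Given $T$ and $x$, it is $\sP$-hard to compute within $1/13$ the probability
with which some optimal move of nature selects expert $0$.
\end{enumerate}
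\end{thm}

Both theorems are proved in Section~\ref{s.proofs}. In the instances for (ii), the
probability in question is either $1/2$ or $1/3$. So it is already hard to tell whether
nature should toss a coin or choose among three outcomes.

\section{Value with a distant leader}\label{s.leader}

\subsection{Reduction to a recursion on sets}

We call expert $0$ the leader and the other experts followers. Give each follower $i$ a
weight $w_i>0$. For a set $A$ of followers let $H_0(A)=\max_{i\in A}w_i$, with
$H_0(\emptyset)=0$, and for $t\geq1$ let
\begin{equation}\label{eq:H}
H_t(A)=2\max\Big\{\sum_{I\subseteq A}\beta_IH_{t-1}(I):\ c\in[0,1],\ \beta\geq0,\
\sum_{I\subseteq A}\beta_I=1-c,\ \sum_{I\ni i}\beta_I\leq c\ \ \forall i\in A\Big\}.
\end{equation}
Multiplying all weights by a positive constant multiplies $H_t$ by that constant.

\begin{lemma}\label{lem:reduction}
Suppose that all weights lie in $(0,1)$. Let $x_0=0$, let $x_i=-t+w_i$ for $i\in A$, and
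let $x_i\leq-t$ for all other followers. Then $V_t(x)=2^{-t}H_t(A)$. If $t\geq1$, every
optimal move of nature gives a maximizer in \eqref{eq:H} in which $c$ is the probability of
selecting the leader.
\end{lemma}

\begin{proof}
The case $t=0$ is clear, so we argue by induction. If $0\notin J$, then $x+e_J$ has the
stated form with $t-1$ and $A\cap J$. If $0\in J$, then $x+e_J-\one$ has the stated form
with $t-1$ and the empty set. Therefore
\begin{equation}\label{eq:next}
V_{t-1}(x+e_J)=
\begin{cases}
1,&0\in J,\\
2^{1-t}H_{t-1}(A\cap J),&0\notin J.
\end{cases}
\end{equation}
The second value is at most $\max_iw_i<1$.

Consider a move of nature. Let $c_0$ be the probability that it selects the leader and let
$c$ be the largest selection probability. Let $\beta_I$ be the probability that $0\notin J$
and $A\cap J=I$. The payoff of this move in \eqref{eq:dpp} is
\[
c_0-c+2^{1-t}\sum_I\beta_IH_{t-1}(I).
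\]
If $c_0<c$, transfer probability $c-c_0$ from outcomes without the leader to the outcome
$\{0\}$. This leaves $c$ unchanged and strictly increases the payoff. So an optimal move
has $c_0=c$, and then $(c,\beta)$ is feasible in \eqref{eq:H}. Conversely, a feasible pair
is realized by selecting $\{0\}$ with probability $c$ and $I$ with probability $\beta_I$.
\end{proof}

We need two kinds of moves. Taking $c=\beta_I=1/2$ gives
\begin{equation}\label{eq:wait}
H_t(A)\geq H_{t-1}(I)\qquad\text{for all }I\subseteq A.
\end{equation}
In particular $H_t(A)$ is nondecreasing in $t$. Next, partition $A$ into $r\geq2$ blocks
$D_1,\dots,D_r$, and take $c=(r-1)/(2r-1)$ and $\beta_{A\setminus D_j}=1/(2r-1)$. This move
eliminates one block at random and gives
\begin{equation}\label{eq:split}
H_t(A)\geq\frac2{2r-1}\sum_{j=1}^rH_{t-1}(A\setminus D_j).
\end{equation}

\subsection{Verification}

Upper bounds come from the dual of \eqref{eq:H}.

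\begin{defn}\label{def:cert}
A \emph{certificate} on a set $S$ of followers is a function $K$ on the subsets of $S$,
with $K(\emptyset)=0$ and $K(\{i\})=w_i$, such that every nonempty $A\subseteq S$ admits
\emph{prices} $p\in[0,\infty)^A$ with
\begin{equation}\label{eq:cert}
p(A)=\tfrac12K(A),\qquad p(D)\leq K(A)-K(A\setminus D)\quad\text{for all }D\subseteq A.
\end{equation}
We call $I\subseteq A$ \emph{tight} if the inequality is an equality for $D=A\setminus I$.
\end{defn}

Since prices are nonnegative, a certificate is nondecreasing under inclusion.

\begin{lemma}\label{lem:verify}
If $K$ is a certificate on $S$, then $H_t(A)\leq K(A)$ for all $t$ and all $A\subseteq S$.
Suppose that equality holds for some $t\geq1$ and $A\neq\emptyset$, and let $(c,\beta)$ be
a maximizer in \eqref{eq:H}. Then every $I$ with $\beta_I>0$ is tight and satisfies
$H_{t-1}(I)=K(I)$. Moreover, $\sum_{I\ni i}\beta_I=c$ whenever $p_i>0$.
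\end{lemma}

\begin{proof}
Monotonicity of $K$ gives $H_0\leq K$. By \eqref{eq:cert}, $K(I)\leq\frac12K(A)+p(I)$ for
$I\subseteq A$, with equality exactly when $I$ is tight. If $H_{t-1}\leq K$, then every
feasible pair satisfies
\[
2\sum_I\beta_IH_{t-1}(I)\leq2\sum_I\beta_IK(I)
\leq(1-c)K(A)+2\sum_{i\in A}p_i\sum_{I\ni i}\beta_I\leq K(A).
\]
The remaining claims are the equality cases of these three inequalities.
\end{proof}

The next lemma says that a sufficiently heavy follower treats all the others as a single
opponent.

\begin{lemma}\label{lem:heavy}
Let $K$ be a certificate on $S$, and let $j\notin S$ be a follower of weight $y\geq K(S)$.
Then
\begin{equation}\label{eq:heavy}
K(A\cup\{j\})=\max\big\{y,\ \tfrac23\big(y+K(A)\big)\big\},\qquad A\subseteq S,
\end{equation}
extends $K$ to a certificate on $S\cup\{j\}$. If $H_t(A)=K(A)$, then
$H_{t+1}(A\cup\{j\})=K(A\cup\{j\})$.
\end{lemma}

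\begin{proof}
Fix $A\subseteq S$ and write $\Lambda=K(A\cup\{j\})$.

If $K(A)\leq y/2$, then $\Lambda=y$. Give $j$ the price $y/2$ and all other followers the
price $0$. Removing a subset of $A$ leaves the value $y$, and removing a set that contains
$j$ leaves a value at most $y/2$. So \eqref{eq:cert} holds.

If $y/2<K(A)\leq y$, let $p$ be the prices for $A$. Give $j$ the price $\Lambda-K(A)>0$ and
give $i\in A$ the price $\theta p_i$, where
\[
\theta=\frac{2(\Lambda-y)}{K(A)}=\frac43-\frac{2y}{3K(A)}\in\big(0,\tfrac23\big].
\]
The new prices sum to $2\Lambda-y-K(A)=\Lambda/2$. For $D\subseteq A$ we have
\begin{equation}\label{eq:twobounds}
\theta p(D)\leq\theta p(A)=\Lambda-y,\qquad
\theta p(D)\leq\tfrac23\big(K(A)-K(A\setminus D)\big).
\end{equation}
By \eqref{eq:heavy}, these two bounds give \eqref{eq:cert} for $D$. The second one also
gives $\Lambda-K(A)+\theta p(D)\leq\Lambda-K(A\setminus D)$, which is \eqref{eq:cert} for
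$D\cup\{j\}$.

For the last claim, the upper bound is Lemma~\ref{lem:verify}. The lower bound follows from
\eqref{eq:wait} and, if $A\neq\emptyset$, from \eqref{eq:split} with the blocks $A$ and
$\{j\}$.
\end{proof}

\section{Solving the recursion}\label{s.solve}

Fix $k$, $n$ and $a$ as in Theorem~\ref{thm:formula}, and put $\eta=1/(25n^5)$. Give
follower $i\in[n]$ the weight $a_i$, and give follower $*=n+1$ the weight $h_k$. For
$J\subseteq[n]$ write $J^*=J\cup\{*\}$ and $m=|J|$, and let $S=[n]^*$. For $m\geq k$ put
\[
\rho_m=\frac{2k+1}{3(2m+1)}\in\Big[\frac1{3n},\frac13\Big].
\]
Our candidate is $K(\emptyset)=0$ and
\begin{align}
K(J)&=h_m\bar a_J,&&m\geq1,\label{eq:K1}\\
K(J^*)&=\max\big\{h_k,\ \tfrac23\big(h_k+K(J)\big)\big\},&&m<k,\label{eq:K2}\\
K(J^*)&=h_m\Big((1-\rho_m)\bar a_J+2\rho_m
+\frac{2\rho_m}{2k+1}\,\E(\bar a_I-1)^+\Big),&&m\geq k,\label{eq:K3}
\end{align}
where $I$ is a uniformly random $k$-element subset of $J$. For $m=k$ the last formula reads
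\begin{equation}\label{eq:critical}
K(J^*)=\frac23\left(h_k+K(J)+\frac{(K(J)-h_k)^+}{2k+1}\right).
\end{equation}
The positive part records the choice described in the introduction. With $k$ ordinary
followers left, nature eliminates one more follower at random if $\bar a_J>1$. Otherwise it
sets $*$ against $J$.

\begin{prop}\label{prop:solve}
The function $K$ is a certificate on $S$, and $H_t(A)=K(A)$ whenever $t\geq|A|-1$. If $A=J$
with $m\geq2$, or $A=J^*$ with $m>k$, then the prices can be chosen positive and such that
the only tight sets are $A$ and the sets $A\setminus\{i\}$.
\end{prop}

\begin{proof}
Call $A$ \emph{regular} if $A=J$ with $m\geq2$, or $A=J^*$ with $m>k$, or $A=J^*$ with
$m=k$ and $\bar a_J\geq1$.

\medskip
\emph{Step 1: the recursion on regular sets.} We claim that every regular set satisfies
\begin{equation}\label{eq:single}
K(A)=\frac2{2|A|-1}\sum_{i\in A}K(A\setminus\{i\}).
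\end{equation}
For $A=J$ this is the identity
\begin{equation}\label{eq:lights}
\sum_{i\in J}K(J\setminus\{i\})=m\,h_{m-1}\bar a_J=\frac{2m-1}2\,K(J).
\end{equation}

For $m\geq k$ we can write $K(J^*)=K(J)+\frac{h_m}{2m+1}\,g(J)$, where
\[
g(J)=\tfrac13\big((2k+1)(2-\bar a_J)+2\,\E(\bar a_I-1)^+\big).
\]
If $m>k$, then $g(J)$ is the average of $g(J\setminus\{i\})$ over $i\in J$. Since
$mh_{m-1}/(2m-1)=h_m/2$, we obtain from \eqref{eq:lights} that
\[
K(J)+\sum_{i\in J}K(J^*\setminus\{i\})=\frac{2m+1}2\,K(J)+\frac{h_m}2\,g(J)
=\frac{2m+1}2\,K(J^*).
\]
This is \eqref{eq:single} for $A=J^*$.

If $m=k$, then $K(J\setminus\{i\})\geq\frac34(1-\eta)h_k>h_k/2$, so the second term in
\eqref{eq:K2} is the larger one. The right side of \eqref{eq:single} is then
\[
\frac2{2k+1}\Big(K(J)+\frac23\Big(kh_k+\frac{2k-1}2K(J)\Big)\Big)
=\frac23\Big(h_k+K(J)+\frac{K(J)-h_k}{2k+1}\Big),
\]
which equals \eqref{eq:critical} when $\bar a_J\geq1$.

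For regular $A$ we choose the prices $p_i=K(A)-K(A\setminus\{i\})$. By \eqref{eq:single}
they sum to $K(A)/2$. It remains to check their signs and, for $|D|\geq2$, the sign of
\[
\sigma(A,D)=K(A)-K(A\setminus D)-\sum_{i\in D}\big(K(A)-K(A\setminus\{i\})\big).
\]

\medskip
\emph{Step 2: equal weights.} Suppose that all $a_i=1$, so that $J^*$ is regular whenever
$m\geq k$. We show that all prices on regular sets are at least $1/(3n)$, and that
\begin{equation}\label{eq:slack}
\sigma(A,D)\geq\frac1{6n^3}\qquad\text{for }|D|\geq2,
\end{equation}
with the single exception $A=J^*$, $m=k$, $D=J$.

Let $q_m=h_m/(2m)\geq1/(2m)$. Then $h_m-h_{m-1}\geq q_m$, with equality for $m\geq2$, and
$q_{m+1}=\frac{2m}{2m+1}q_m$. Hence $q_{m-1}-q_m\geq1/(4n^2)$ for $2\leq m\leq n$, and
\begin{equation}\label{eq:concave}
h_m-h_{m-d}\geq d\,q_m+\frac1{4n^2}\qquad(2\leq d\leq m\leq n).
\end{equation}
The prices for $A=J$ all equal $q_m$, so this case is done.

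Let $f_m$ denote $K(J^*)$. For $m\geq k$ we have $f_m=(1+\rho_m)h_m$, so the price of $*$
is $\rho_mh_m\geq1/(3n)$. Since the prices sum to $f_m/2$, each of the other prices is
\[
\pi_m=f_m-f_{m-1}=(1-\rho_m)q_m\geq\frac1{3m}.
\]
From $\rho_m-\rho_{m+1}=2\rho_m/(2m+3)\leq(1-\rho_m)/(2m+3)$ we get
\[
\frac{\pi_{m+1}}{\pi_m}\leq\frac{2m}{2m+1}\cdot\frac{2m+4}{2m+3}
=1-\frac3{(2m+1)(2m+3)}.
\]
Therefore
\begin{equation}\label{eq:pi}
\pi_m-\pi_{m+1}\geq\frac1{4n^3}\qquad(k\leq m<n).
\end{equation}
Also $f_k=\frac43h_k$ and $\pi_k=\frac23q_k=h_k/(3k)$. By \eqref{eq:K2} and
\eqref{eq:concave}, for $0\leq j<k$,
\begin{equation}\label{eq:line}
f_k-f_j=\min\big\{k\pi_k,\ \tfrac23(h_k-h_j)\big\}\geq(k-j)\pi_k,
\end{equation}
and the two sides differ by at least $1/(6n^2)$ when $1\leq j\leq k-2$.

Now let $A=J^*$ with $m\geq k$. There are three cases.
\begin{itemize}
\item If $D$ consists of $*$ and $d\geq1$ other followers, then
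\[
\sigma(A,D)=h_m-h_{m-d}-d\pi_m\geq q_m-\pi_m=\rho_mq_m\geq\frac1{6n^2}.
\]
\item If $D\subseteq J$, $d=|D|\geq2$ and $m>k$, then \eqref{eq:pi} and \eqref{eq:line} give
\[
\sigma(A,D)=f_m-f_{m-d}-d\pi_m\geq\pi_{m-1}-\pi_m\geq\frac1{4n^3}.
\]
\item If $D\subsetneq J$, $d=|D|\geq2$ and $m=k$, then \eqref{eq:line} with $j=k-d$ gives
$\sigma(A,D)\geq1/(6n^2)$.
\end{itemize}
This proves \eqref{eq:slack}.

\medskip
\emph{Step 3: nearly equal weights.} By \eqref{eq:K1}--\eqref{eq:K3}, each value of $K$
differs from its value at equal weights by at most $h_n\eta\leq n\eta$. The quantity
$\sigma(A,D)$ is a signed sum of at most $2n+4\leq4n$ values of $K$, so it changes by at
most $4n^2\eta<1/(6n^3)$. Each price changes by at most $2n\eta<1/(3n)$. Thus on regular
sets the prices remain positive, and $\sigma(A,D)>0$ whenever \eqref{eq:slack} applies.
This gives the statement about tight sets.

In the exceptional case $A=J^*$, $m=k$, $D=J$, we have
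\[
p(J)=\tfrac12K(J^*)-p_*=K(J)-\tfrac12K(J^*).
\]
The required bound $p(J)\leq K(J^*)-h_k$ is equivalent to
$K(J^*)\geq\frac23(h_k+K(J))$, which holds by \eqref{eq:critical}.

\medskip
\emph{Step 4: the remaining sets.} A singleton $\{i\}$ has the price $w_i/2$. Together with
Step 3, this shows that $K$ is a certificate on $[n]$. Suppose that $J^*$ is not regular.
Then $K(J)\leq h_k$, because either $m=k$ and $\bar a_J<1$, or $m<k$ and
$K(J)\leq(1+\eta)h_{k-1}$. By \eqref{eq:K2} and \eqref{eq:critical}, the values of $K$ on
the subsets of $J^*$ that contain $*$ agree with \eqref{eq:heavy}. Lemma~\ref{lem:heavy},
applied to the certificate on $J$, supplies prices for $J^*$. Hence $K$ is a certificate on
$S$, and $H_t\leq K$.

Finally, we prove $H_t(A)=K(A)$ for $t\geq|A|-1$ by induction on $|A|$. For $|A|\leq1$ it
holds at $t=0$, and hence for all $t$. For regular sets it follows from \eqref{eq:single}
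and from \eqref{eq:split} with singleton blocks. For the other sets it follows from
Lemma~\ref{lem:heavy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
After division by $5n$, all weights lie in $(0,1)$. Since $T\geq n=|S|-1$,
Lemma~\ref{lem:reduction} and Proposition~\ref{prop:solve} give $V_T(x)=K(S)/(5n\,2^T)$. By
\eqref{eq:K3} this is \eqref{eq:formula}.
\end{proof}

\section{Proof of the main theorems}\label{s.proofs}

\subsection{Encoding the permanent}

Computing the permanent of a $0$--$1$ matrix is $\sP$-hard \cite{Valiant}. Let $M$ be such
a matrix, with rows and columns indexed by $0,\dots,k-1$, and with $n$ entries equal to
$1$. We may assume $n>k\geq2$, since the other cases are trivial. Number these entries
$1,\dots,n$. If entry $e$ lies in row $i$ and column $j$, set
\[
\ell_e=(k+1)^i+(k+1)^{k+j},\qquad\text{and let}\qquad B=\sum_{l=0}^{2k-1}(k+1)^l.
\]
Adding $k$ of the numbers $\ell_e$ in base $k+1$ produces no carries. So a $k$-element set
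$I$ has $\ell(I)=B$ exactly when it meets every row and every column once. The function
\[
\varphi(s)=\sum_{I\subseteq[n],\,|I|=k}\big(\ell(I)-s\big)^+
\]
therefore satisfies $\varphi(B-1)-2\varphi(B)+\varphi(B+1)=\per M$.

For $s\in\{B-1,B,B+1\}$ define
\[
a_e=1+\zeta\Big(\ell_e-\frac sk\Big),\qquad\zeta=\frac1{25n^5(k+1)^{2k}}.
\]
These weights satisfy the hypothesis of Theorem~\ref{thm:formula}, and
$\bar a_I-1=\zeta(\ell(I)-s)/k$ when $|I|=k$. Let $K_s$ be the corresponding value of
$K(S)$. By \eqref{eq:K3}, $K_s$ is an affine function of $s$ plus $\kappa\varphi(s)$, where
\[
\kappa=\frac{2h_n\zeta}{3k(2n+1)\binom nk}.
\]
Consequently,
\begin{equation}\label{eq:permanent}
K_{B-1}-2K_B+K_{B+1}=\kappa\per M.
\end{equation}
The weights and $\kappa$ are rationals with polynomially many bits, computable in
polynomial time. So approximations of the three numbers $K_s$ within $\kappa/10$ determine
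$\per M$. In each proof below it is enough to approximate one such number $K(S)$ to
polynomially many bits.

\subsection{Proof of Theorem~\ref{thm:value}}

Take $T=n$ and the state \eqref{eq:state}. Then $V_T(x)=K(S)/(5n\,2^T)$, which proves (i).
The vector $r=v\one-x$ is achievable exactly when $V_T(x)\leq v$, so bisection in
$v\in[0,1]$ proves (iii).

For (ii), keep the same $T$ and $x$, and let $\varepsilon=1-\delta\leq1/2$. Every follower
starts more than $T-1$ behind the leader. Hence $\Phi(Y_t)-Y^0_t$ vanishes for $t<T$ and
lies in $[0,t-T+1]$ for $t\geq T$. By \eqref{eq:balanced},
\[
0\leq\frac{V^\delta(x)}{\delta\varepsilon^T}-V_T(x)
\leq\sum_{j\geq1}(j+1)\varepsilon^j=\delta^{-2}-1\leq6\varepsilon.
\]
Take $\varepsilon=2^{-q}$ with $q$ polynomially large. Then polynomially many bits of
$V^\delta(x)$ determine $V_T(x)$ to the required accuracy. \qed

\subsection{Proof of Theorem~\ref{thm:strategies}}

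We add one more follower, whose treatment under optimal play reveals a comparison with
$K(S)$. Write $Z=K(S)$. At equal weights $Z=(1+\rho_n)h_n$, and the perturbation changes it
by at most $h_n\eta$. So $h_n<Z<2h_n$.

Let $T=n+1$ and take the state \eqref{eq:state}. Add a follower $j=n+2$ at
$x_j=-T+y/(5n)$, where $y\in[2h_n,4h_n]$ is rational. Then $y>Z$ and $y/(5n)<1$. With
$u=1/(5n\,2^T)$, Lemmas~\ref{lem:reduction} and~\ref{lem:heavy} and
Proposition~\ref{prop:solve} give
\begin{equation}\label{eq:top}
V_T(x)=u\,\max\big\{y,\ \tfrac23(y+Z)\big\}.
\end{equation}
The two expressions cross at $y=2Z$, which lies in the allowed range of $y$.

\medskip
\emph{Proof of (i).} Let $\epsilon=2^{-b}$, and let $\alpha$ be the law of the first action
of the algorithm. Nature can select any set $J$ in the first round and play optimally
afterwards. Therefore
\[
V_{T-1}(x+e_J)-\alpha(J)\leq V_T(x)+\epsilon\qquad\text{for all }J.
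\]
Apply this to $J=\{0\}$, $J=\{j\}$ and $J=S$. By \eqref{eq:next} and
Proposition~\ref{prop:solve},
\[
\alpha_j+\alpha(S)\leq V_T(x)+\epsilon,\qquad
\alpha_j\geq2uy-V_T(x)-\epsilon,\qquad
\alpha(S)\geq2uZ-V_T(x)-\epsilon.
\]
Together with \eqref{eq:top}, these inequalities give
\begin{equation}\label{eq:dichotomy}
\alpha(S)\leq2\epsilon\quad\text{if }y\geq2Z,\qquad
\alpha(S)\geq\tfrac23u(2Z-y)-\epsilon\quad\text{if }y\leq2Z.
\end{equation}

The number $\alpha(S)$ is the acceptance probability of a polynomial time randomized
computation. By Stockmeyer's theorem \cite{Stockmeyer}, any such probability can be
approximated within a factor of $2$ in randomized polynomial time with an $\mathsf{NP}$
oracle, with exponentially small failure probability. Let $\hat\alpha$ be this
approximation. If $\hat\alpha>4\epsilon$, then $y<2Z$ by \eqref{eq:dichotomy}. If
$\hat\alpha\leq4\epsilon$, then $\alpha(S)\leq8\epsilon$, and so $y\geq2Z-14\epsilon/u$.

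Choose $b$ polynomially large. Bisection in $y$ then gives $Z$ to the accuracy required in
\eqref{eq:permanent}. Thus the permanent can be computed in randomized polynomial time with
an $\mathsf{NP}$ oracle, and $\mathsf P^{\sP}\subseteq\mathsf{BPP}^{\mathsf{NP}}$. The
polynomial hierarchy is contained in $\mathsf P^{\sP}$ \cite{Toda}, and
$\mathsf{BPP}^{\mathsf{NP}}$ is contained in its third level by the relativized theorem of
\cite{Lautemann}. This gives the collapse.

\medskip
\emph{Proof of (ii).} We show that every optimal move selects the leader with probability
$c=1/2$ if $y>2Z$, and with probability $c=1/3$ if $y<2Z$. An estimate of $c$ within $1/13$
separates these two cases, so bisection in $y$ again gives $Z$. By
Lemma~\ref{lem:reduction} it is enough to study the maximizers $(c,\beta)$ in \eqref{eq:H}
for $S'=S\cup\{j\}$ and $t=T$. We use Lemma~\ref{lem:verify} with the prices from
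Lemma~\ref{lem:heavy}.

Suppose that $y>2Z$. Only $j$ has a positive price, and a subset $I$ of $S$ is not tight
because $K(I)\leq Z<y/2$. So every $I$ with $\beta_I>0$ contains $j$. This gives
$1-c=\sum_{I\ni j}\beta_I=c$, that is, $c=1/2$.

Suppose that $y<2Z$. We first show that nature has no round to spare. Let $\tau(A)$ be the
least $t$ with $H_t(A)=K(A)$. Let $A$ be either $S$ or a subset of $[n]$ with at least two
elements. Its prices are positive, so $K(A)>H_0(A)$ and $\tau(A)\geq1$. Consider a
maximizer in \eqref{eq:H} for $A$ and $t=\tau(A)$. It has $\beta_A=0$ by the definition of
$\tau$. By Proposition~\ref{prop:solve} it is therefore supported on the sets
$A\setminus\{i\}$, and by Lemma~\ref{lem:verify} each of them has the same weight $1-2c$.
This weight is positive, because the value is positive. Hence
$\tau(A)\geq1+\tau(A\setminus\{i\})$ for every $i\in A$, and it follows that
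$\tau(S)\geq n$.

Since $Z<y<2Z$, the factor $\theta$ in Lemma~\ref{lem:heavy} lies in $(0,2/3)$, and all
prices for $S'$ are positive. The first inequality in \eqref{eq:twobounds} is strict unless
$D=S$, and the second is strict unless $D=\emptyset$. So the only tight subsets of $S'$ are
$S'$, $S$ and $\{j\}$. For every $t\geq\tau(S')$, a maximizer therefore satisfies
\[
\beta_{S'}+\beta_S=c,\qquad\beta_{S'}+\beta_{\{j\}}=c,\qquad
\beta_{S'}+\beta_S+\beta_{\{j\}}=1-c.
\]
Note that $\tau(S')\geq1$, because $K(S')>y$. At $t=\tau(S')$ we have $\beta_{S'}=0$, so
$\beta_S=1/3$ and $\tau(S')\geq\tau(S)+1\geq T$. On the other hand $H_T(S')=K(S')$, so
$\tau(S')=T$. Thus every maximizer at $t=T$ has $\beta_{S'}=0$ and $c=1/3$. \qed

\section{Concluding Remarks}

We solved the discrete game on a family of states with a distant leader and showed that the
solution encodes the permanent. For an arbitrary number of experts, the value of the game
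and the optimal strategies of both sides are therefore intractable in the sense of
Theorems~\ref{thm:value} and~\ref{thm:strategies}. In particular, the exact solutions known
for two and three experts do not extend to an efficient procedure that works for every $N$
and every state.

Three questions remain open. The first is whether hardness persists on integer states,
which are the states reached from the origin with binary gains. The second concerns long
geometric horizons. Theorem~\ref{thm:formula} holds for every $T\geq N-2$, but our
reduction for geometric stopping takes $\delta$ close to $1$. We do not know the complexity
for fixed $\delta$, or that of the limiting equation of \cite{DK}. The third concerns
accuracy. Our reductions use exponentially small differences in the value, so they leave
room for a polynomial time player whose regret is within an inverse polynomial of the
minimax regret for all $N$ and $T$.

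\end{document}
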